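\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\CA}{{\cal A}}
\newcommand{\CB}{{\cal B}}
\newcommand{\CE}{{\cal E}}
\newcommand{\CH}{{\cal H}}
\newcommand{\CR}{{\cal R}}
\newcommand{\CS}{{\cal S}}
\newcommand{\CZ}{{\cal Z}}
\newcommand{\E}{{\mathbb E}\,}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newtheorem{theorem}{Theorem}

\title{Non-Hermitian Random Matrices\\ with Arbitrary Symmetry Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the ensembles of non-hermitian matrices defined by an arbitrary group of symmetries. The symmetries need not be involutive, commuting or unitary, and they may multiply the matrix by any nonzero number. Unless it is nilpotent, such an ensemble reduces to minimal blocks whose spectra have an $n$-fold rotation symmetry. There are exactly 10 classes for each odd $n$ and 28 for each even $n$. The 38 Bernard-LeClair classes are the cases $n=1,2$. We also prove that the density of states has a limit in every class, and we determine when this limit is the circular law.
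\end{abstract}

Dyson's threefold way \cite{Dyson} holds for any symmetry group, and the tenfold way \cite{AZ} has been proved in a similar generality \cite{HHZ}. For the non-hermitian matrices which model open and dissipative systems, the basic classification is that of Bernard and LeClair \cite{BL}. Its 38 classes come from commuting unitary involutions which multiply the matrix by a sign. The list has since been realized by explicit matrices \cite{Magnea}, rederived with the correct count \cite{KSUS,ZL}, refined to 54 classes by distinguishing $h$ from $ih$ \cite{LC}, and obtained from general finite groups of unitary symmetries \cite{Shiozaki}. See \cite{KR} for a review. These classifications all keep the signs. A complex spectrum, however, may be invariant under a rotation of any order, as happens on $n$-partite lattices \cite{MD}. In this paper we remove all the restrictions and find the complete list. We then prove, for all the classes, a precise form of the expectation of \cite{BL} that the eigenvalues fill a disc.

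The minimal ensembles turn out to be the degree one parts of cyclically graded classical Lie algebras. Such gradings were studied by Vinberg \cite{Vinberg}, they were described by cyclic quivers in \cite{YY}, and gradings of the real forms were classified in \cite{BKR}. We do not claim the gradings as new. What we add is the reduction of an arbitrary group to them, the enumeration of the symmetry classes, the proof that these are distinct, and the density of states.

\section{Which rules are needed?}

We have to say what a symmetry is, when two ensembles are the same, and which measure they carry. We then show that it is enough to study minimal ensembles.

\medskip
(i) \underline{The symmetries.}\\
A symmetry is a map of complex $N\times N$ matrices of the form
\begin{equation}
g(h)=\omega\, s\,h^{\sharp}s^{-1},\qquad h^\sharp=h,\ h^T,\ h^*\ {\rm or}\ h^\dagger, \label{sym}
\end{equation}
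with $\omega\neq0$ and $s$ invertible. Following \cite{BL}, we call these four types $P$, $C$, $K$ and $Q$. The pair $(\omega,{\rm type})$ is the {\it label} of $g$. (For $N=1$ the type is kept as part of the data.) The label records two things. One is the action on eigenvalues, which is $z\to\omega z$ for $P,C$ and $z\to\omega\bar z$ for $K,Q$. The other is whether the order of products is reversed, as it is for $C,Q$. The labels with $|\omega|=1$ thus form the group $O(2)\times\Z_2$. We call $g$ {\it unitary} if $|\omega|=1$ and $s$ is unitary.

Nothing is lost in (\ref{sym}). Let $g$ be any real-linear map which moves all spectra, with multiplicities, by a fixed map $z\to\omega z$ or $z\to\omega\bar z$. After rescaling, and conjugating if needed, $g$ preserves spectra. It then preserves $\Tr h^2$ and hence the nondegenerate form $\Tr hh'$. So $g$ is bijective, and $\Tr[(g(ih)-ig(h))g(h')]=0$ shows that it is complex-linear. A complex-linear map preserving all eigenvalues is $shs^{-1}$ or $sh^Ts^{-1}$ \cite{MM}.

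For any group $G$ of symmetries, the {\it ensemble} $\CE(G)$ is the real vector space of the matrices fixed by $G$. We write $\Gamma$ for the group of its labels.

\medskip
(ii) \underline{The equivalences.}\\
We identify ensembles related by
\begin{equation}
h\to\lambda\, s\,h\,s^{-1}, \label{equiv}
\end{equation}
with $\lambda\ne0$ and $s$ invertible. We call $G$, and its ensemble, {\it minimal} if $G$ is finite and only the identity has the trivial label $(1,P)$. Then $G\cong\Gamma$.

\medskip
(iii) \underline{The measures.}\\
For unitary $G$ we use the gaussian weight $\exp(-{\rm const}\,\Tr hh^\dagger)$ on $\CE(G)$. The classification itself does not involve the measure.

\begin{theorem}
Let $G$ be any group of symmetries. If $\Gamma$ is infinite, all the matrices of $\CE(G)$ are nilpotent. If $\Gamma$ is finite, there are minimal unitary ensembles $\CE_1,\dots,\CE_r$, with labels in $\Gamma$, and a basis with the following properties. Every $h\in\CE(G)$ is block triangular. Each diagonal block is $\omega h_i^\sharp$, for an index $i$ and a label independent of $h$. All indices occur, and $(h_1,\dots,h_r)$ ranges over the whole of $\CE_1\times\dots\times\CE_r$.

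If $G$ is unitary, the basis can be taken orthonormal, $h$ is block diagonal, and the $h_i$ are independent and gaussian.
\end{theorem}

{\it Proof.} If $\Gamma$ is infinite, the spectrum of $h$ is invariant under infinitely many multiplications, so it is $\{0\}$. Let $\Gamma$ be finite, which forces $|\omega|=1$. We follow Dyson's commutant method.

The elements with trivial label form a normal subgroup of $G$. The matrices they fix form a complex algebra $\CA$. The group $\Gamma$ acts on $\CA$, with fixed space $\CE(G)$. Write $g=\omega\hat g$. Each $\hat g$ is a linear or antilinear automorphism or anti-automorphism of $\CA$. It therefore preserves the radical and permutes the factors of
\[
\CA/{\rm rad}\,\CA=\bigoplus_\nu{\rm End}(W_\nu).
\]
By averaging over $\Gamma$, every invariant element of the quotient is the image of some $h\in\CE(G)$. In a basis adapted to a composition series of the $\CA$-module $\C^N$, the matrix $h$ is block triangular and its diagonal blocks are its components $h_\nu$. Each $\nu$ occurs because the module is faithful.

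Choose one index $i$ in each $\Gamma$-orbit, and let $\Gamma_i$ be its stabilizer. An invariant element of the quotient amounts to a free choice of $\Gamma_i$-invariant components $h_i$. By the Skolem-Noether theorem $\Gamma_i$ acts on ${\rm End}(W_i)$ by maps (\ref{sym}), and this is a minimal group. Likewise the other components are $\omega sh_i^\sharp s^{-1}$, and $s$ is absorbed in the basis.

It remains to make $\Gamma_i$ unitary. Normalize $|\det s|=1$. A positive matrix $\rho$ of determinant one defines an adjoint $h\to\rho h^\dagger\rho^{-1}$. Transporting this adjoint by $\hat g$ replaces $\rho$ by
\[
s\rho s^\dagger,\qquad s(\rho^*)^{-1}s^\dagger,\qquad s\rho^*s^\dagger,\qquad s\rho^{-1}s^\dagger
\]
for the types $P,C,K,Q$. These maps are isometries of the symmetric space $SL(W_i)/SU(W_i)$, which is complete, simply connected and nonpositively curved. By Cartan's theorem \cite{Helgason} a finite group of isometries of such a space has a fixed point. In a basis where this point is $\rho=1$, all the $s$ are unitary.

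If $G$ is unitary, $\CA$ is closed under $\dagger$ and the $\hat g$ commute with $\dagger$. Then $\CA=\bigoplus{\rm End}(W_\nu)\otimes1$ in an orthonormal basis, all the $s$ above are unitary, and $\Tr hh^\dagger$ is a positive combination of the $\Tr h_ih_i^\dagger$. \hfill$\Box$

\section{Intrinsic list of the classes.}

From now on $G$ is minimal and unitary. We write its elements as
\[
g(h)=\omega_gU_g\,h\,U_g^{-1}\quad(P,K),\qquad g(h)=\omega_gU_g\,h^\dagger U_g^{-1}\quad(C,Q),
\]
where $U_g$ is unitary for $P,Q$ and antiunitary for $C,K$. Each $U_g$ is defined up to a phase, and $U_gU_{g'}$ equals $U_{gg'}$ up to a phase. A rotation $h\to e^{i\phi}h$ multiplies the $\omega_g$ of types $K,Q$ by $e^{2i\phi}$ and changes nothing else.

Two groups, possibly of different dimensions, are in the same {\it class} if, after a rotation, they have the same labels and their $U_g$ can be normalized to have the same multiplication table. This is the notion which underlies the tables of \cite{BL}.

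The class is invariant under (\ref{equiv}), even when $s$ is not unitary. Indeed, suppose that $T(h)=\lambda shs^{-1}$ conjugates $G$ into another unitary group. Both groups are orthogonal for the scalar product ${\rm Re}\,\Tr h^\dagger h'$. So $G$ commutes with $T^{\sf t}T$ and with its positive square root, which is $h\to|\lambda|\,|s|h|s|^{-1}$. We may therefore replace $\lambda$ by its phase and $s$ by its unitary polar factor, and these preserve the class.

Let $n$ be the number of rotations by which $\Gamma$ acts on the eigenvalues, and let $\zeta=e^{2\pi i/n}$. We need the following generators, with $a=0,1$:
\begin{equation}
\begin{array}{lll}
h=\zeta\,p\,h\,p^{-1},\quad & h=c\,h^\dagger c^{-1},\quad & h=\zeta\,t\,h^\dagger t^{-1},\\[1mm]
h=\zeta^a\,k_a\,h\,k_a^{-1},\quad & h=\zeta^a\,q_a\,h^\dagger q_a^{-1}. &
\end{array}\label{gens}
\end{equation}
Here $p,q_a$ are unitary, while $c,t,k_a$ are antiunitary and so include the complex conjugation.

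\begin{theorem}
There are exactly 10 classes for each odd $n$ and 28 for each even $n$. They are given by the table, in which $\epsilon,\epsilon_0,\epsilon_1,\delta$ are signs. For odd $n$ one takes $\delta=1$ and $\epsilon_0=\epsilon_1$. For even $n$ the signs are free, and the only identification is $\epsilon_0\leftrightarrow\epsilon_1$.
\end{theorem}

\begin{center}
\begin{tabular}{cclcc}
\hline
Line & Generators & Relations & $n$ odd & $n$ even\\
\hline
1 & $p$ & $p^n=1$ & 1 & 1\\
2 & $p,\,c$ & $c^2=\epsilon,\ cp=pc,\ p^n=\delta$ & 2 & 4\\
3 & $t$ & $t^n=\delta$ & 0 & 2\\
\hline
4 & $k_0,\,k_1$ & $k_a^2=\epsilon_a,\ (k_1k_0)^n=1$ & 2 & 3\\
5 & $q_0,\,q_1$ & $q_a^2=1,\ (q_1q_0)^n=\delta$ & 1 & 2\\
6 & $k_0,\,q_1$ & $k_0^2=\epsilon,\ q_1^2=1,\ (q_1k_0)^n=\delta$ & 0 & 4\\
7 & $q_0,\,q_1,\,c$ & $c^2=\epsilon,\ cq_a=q_ac,$ & 4 & 12\\
 & & $q_a^2=\epsilon_a,\ (q_1q_0)^n=\delta$ & & \\
\hline
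 & & Total & 10 & 28\\
\hline
\end{tabular}
\end{center}

{\it Proof.} The image $\bar\Gamma$ of $\Gamma$ in $O(2)$ is cyclic of order $n$ or dihedral of order $2n$. The kernel of $\Gamma\to\bar\Gamma$ is trivial or generated by $(1,C)$. In the first case $\Gamma$ is the graph of a homomorphism $\bar\Gamma\to\Z_2$. In the second, $\Gamma=\bar\Gamma\times\Z_2$.

We shall use two facts. A phase which commutes with an antiunitary operator is $\pm1$. The even powers of an antiunitary operator do not change when it is multiplied by a phase. In each case below we lift a presentation of $\Gamma$, so the relations fix the whole multiplication table.

\medskip
\underline{No reality condition.}

Here $\bar\Gamma=\Z_n$. The trivial homomorphism to $\Z_2$ gives line 1, where the phase $p^n$ is removed by rescaling $p$. A nontrivial one exists only for even $n$, and it gives line 3. There $t^n$ is a phase commuting with $t$, hence an invariant sign.

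The group $\Z_n\times\Z_2$ gives line 2, and $c^2=\epsilon$ is an invariant sign. We have $cpc^{-1}=\lambda p$ for a phase $\lambda$, so $\sqrt\lambda\,p$ commutes with $c$. This normalizes $p$ up to a sign, and then $p^n=\delta=\pm1$. The change $p\to-p$ multiplies $\delta$ by $(-1)^n$. So $\delta$ can be removed for odd $n$ and is invariant for even $n$.

\medskip
\underline{With a reality condition.}

After a rotation, $\bar\Gamma$ is generated by the reflections $z\to\zeta^a\bar z$, $a=0,1$. They are conjugate if and only if $n$ is odd. A homomorphism to $\Z_2$ assigns the type $K$ or $Q$ to each of them. This gives lines 4 and 5 and, for even $n$ only, line 6. The two mixed assignments differ by a rotation. The group $\bar\Gamma\times\Z_2$ gives line 7.

In line 4 the $k_a^2$ are invariant signs. The phase $(k_1k_0)^n$ is removed by rescaling $k_1$.

In line 5 we normalize $q_a^2=1$, which fixes $q_a$ up to a sign. Conjugation by $q_0$ inverts $q_1q_0$, so the phase $\delta=(q_1q_0)^n$ is $\pm1$. As in line 2, it is invariant exactly when $n$ is even.

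In line 6 both $k_0^2$ and $(q_1k_0)^n$ are even powers of antiunitary operators, hence invariant signs.

In line 7 we normalize each $q_a$, up to a sign, by making it commute with $c$. Then $c^2$ and the $q_a^2$ are invariant signs. The sign $\delta=(q_1q_0)^n$ is again invariant exactly when $n$ is even.

For odd $n$, the second reflection operator in line 4 or 7 is a multiple of a conjugate of the first. In line 7 the factor is $\pm1$, since both commute with $c$. In either line it follows that $\epsilon_0=\epsilon_1$.

We must still account for the rotations which preserve $\Gamma$. They act on labels as the powers of the shift $a\to a+1$. The shift by two is an inner automorphism of $\Gamma$ and does not affect the signs. The shift by one does not preserve line 6. In lines 4, 5 and 7 it replaces the pair of reflection operators $(U_0,U_1)$ by $(U_1,U_1U_0U_1^{-1})$. This leaves the product $U_1U_0$ unchanged and exchanges $\epsilon_0$ with $\epsilon_1$. For even $n$, line 4 thus has 3 classes and line 7 has $2\cdot3\cdot2=12$.

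That all the listed signs occur is shown in the next section. \hfill$\Box$

\medskip
The cases $n=1,2$ give back the tables of \cite{BL}. Their classes with generators ``$C$'' are line 2 at $n=1$ and line 3 at $n=2$. Those with ``$Q,C$'' are line 7 at $n=1$ and line 6 at $n=2$. The twelve with ``$P,Q,C$'' are line 7 at $n=2$, and the others are read off directly.

If every $\omega$ in a group is $\pm1$, the blocks of Theorem 1 have $n\le2$. So the 38 classes are complete for signs, even when the group is infinite, noncommutative and not unitary. All the classes with $n\geq3$ lie outside that list.

\section{Explicit matrices for the classes.}

\underline{Solutions of the relations.}

Let $\kappa$ be the complex conjugation and $J=i\sigma_y$. Let $e=1$ or $J$, so that $e^2=\epsilon$. Let $r_0,r_1$ be real reflections of the plane whose product $r=r_1r_0$ is the rotation by $0$ or by $\pi/n$, so that $r^n=\pm1$. The relations are solved by
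\[
\begin{array}{ll}
1: & p=1;\\
2: & p=r\otimes1,\quad c=(1\otimes e)\kappa;\\
3: & t=r\kappa;\\
4: & (k_0,k_1)=(\kappa,\kappa),\quad (J\kappa,-J\kappa)\quad{\rm or}\quad(\kappa,\sigma_y\kappa);\\
5: & q_a=r_a;\\
6: & k_0=(r_0\otimes e)\kappa,\quad q_1=r_1\otimes1;\\
7: & q_a=r_a\otimes f_a\otimes1,\quad c=(1\otimes1\otimes e)\kappa,\\
 & (f_0,f_1)=(1,1),\quad(J,-J)\quad{\rm or}\quad(1,J).
\end{array}
\]
The third choices in lines 4 and 7 are for even $n$. Both values of $\delta$ are reached through the choice of $r$. This completes the proof of Theorem 2.

We may tensor these operators with the real permutation matrices of the regular representation of $\Gamma$, and with an identity matrix of any size. This gives arbitrarily large realizations of each class in which $\Tr U_g=0$ for all $g\neq1$ of types $P,Q$. We call them {\it balanced}.

\medskip
\underline{Block form and parameters.}

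The elements of type $P$ form a cyclic group of order $m$, where $m=n/2$ in lines 3 and 6 and $m=n$ otherwise. In lines 3 to 7 we denote its generator by
\[
p=t^2,\quad k_1k_0,\quad q_1q_0,\quad(q_1k_0)^2,\quad q_1q_0 .
\]
In all lines $h=\xi php^{-1}$ with $\xi=e^{2\pi i/m}$. Fix an $m$-th root $\lambda_0$ of the sign $p^m$, and let $V_j$ be the eigenspace of $p$ for $\lambda_0\xi^{-j}$. Then
\[
\C^N=\bigoplus_{j\in\Z_m}V_j,\qquad hV_j\subset V_{j+1}.
\]
The blocks of $h$ sit on the edges of an oriented $m$-gon. Operators of type $K$ rotate this polygon, and those of types $C,Q$ reflect it. We put $d_j=\dim V_j$.

When $q_a^2=1$, the number $\Tr q_a$ is the signature of $q_a$. When $q_a^2=-1$ it vanishes, since it is imaginary and $q_a$ commutes with $c$.

A solution of given relations is determined up to unitary equivalence by the $d_j$ and the $\Tr q_a$. To see this, adjoin $i$ to the generators and view $\C^N$ as a real orthogonal representation of the resulting finite group. Antiunitary elements have zero real trace. Up to a power of $i$, each unitary element is a power of $p$ or a conjugate of some $q_a$. So the $d_j$ and $\Tr q_a$ fix the real character. Two representations with the same character are orthogonally equivalent. The equivalence commutes with $i$ and is therefore unitary.

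Here are two examples outside the 38 classes:
\[
h=\begin{pmatrix}0&A\\ B&0\end{pmatrix},\quad A^T=A,\ B^T=-B;\qquad
h=\begin{pmatrix}0&0&qA^\dagger\\ A&0&0\\ 0&B&0\end{pmatrix},\quad B^\dagger=B .
\]
The first is line 3 with $n=4$, $\delta=-1$ and $t=\left(\begin{smallmatrix}0&1\\ i&0\end{smallmatrix}\right)\kappa$. Its spectrum is invariant under $z\to iz$. The second, where $q$ is a fixed hermitian involution, is line 5 with $n=3$.

\medskip
\underline{The classes are distinct.}

Different groups could conceivably fix the same matrices. This happens only for very small blocks.

\begin{theorem}
If all $d_j\ge3$, every symmetry (\ref{sym}) which fixes each matrix of $\CE(G)$ belongs to $G$. Two such ensembles in different classes are therefore never equivalent under (\ref{equiv}).
\end{theorem}

{\it Proof.} Let $\CE_\C$ be the fixed space of the elements of types $P,C$. It is the complex span of $\CE=\CE(G)$. It equals $\CE$ in lines 1 to 3 and $\CE\oplus i\CE$ otherwise. For $y\in V_j$ and $x\in V_{j+1}$ it contains
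\[
w(x,y)=xy^\dagger+\omega\,(Uy)(Ux)^\dagger .
\]
Here $(\omega,U)$ is an element of type $C$ in $G$. If there is none, the second term and the conditions involving $U$ below are dropped.

Let $y\in V_j$ and $x'\in V_{j+3}$. Choose a unit vector $x\in V_{j+2}$ orthogonal to $y$ and $Ux'$. Then choose a unit vector $v\in V_{j+1}$ orthogonal to $Ux$ and $Uy$. Multiplying out gives
\[
w(x,v)\,w(v,y)=xy^\dagger,\qquad w(x',x)\,xy^\dagger=x'y^\dagger .
\]
The second step can be repeated. So for each $l\ge3$ the products of $l$ elements of $\CE_\C$ span $\bigoplus_j{\rm Hom}(V_j,V_{j+l})$. In particular $\CE_\C$ generates the full matrix algebra.

Now let $g$ fix $\CE$. If $g$ is antilinear, $\CE$ cannot be a complex space, so $G$ has an antilinear element. Composing with it, we may assume that $g$ is linear, and then $g$ fixes $\CE_\C$.

Suppose that $g$ is of type $C$ and that $G$ has no element of that type. Then $g$ fixes all the $xy^\dagger$ with $y\in V_0$, $x\in V_1$. This makes every such $x$ proportional to $sy^*$, which is impossible. After composing with an element of $G$, we may thus assume that $g$ is of type $P$.

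Then $shs^{-1}=\omega^{-1}h$ on $\CE_\C$. The identity is a combination of products of $3m$ elements, and also of $4m$ elements. Hence $\omega^m=1$, and a last composition makes $\omega=1$. Now $s$ commutes with all matrices, so $g$ is the identity.

Finally, an equivalence between two such ensembles conjugates their groups, and we saw in Section 2 that this preserves the class. \hfill$\Box$

\section{Density of states.}

Let $X$ have independent complex gaussian entries of variance $1/N$, and put
\begin{equation}
h=|\Gamma|^{-1/2}\sum_{g\in G}g(X). \label{gauss}
\end{equation}
This matrix has the weight $\exp(-N\,\Tr hh^\dagger/|\Gamma|)$ on $\CE$. We fix a line of the table, $n$ and the signs. We consider realizations with $N\to\infty$ and
\begin{equation}
md_j/N=\alpha_j+O(N^{-\theta}),\qquad \Tr q_a/N=\beta_a+O(N^{-\theta}) \label{ratios}
\end{equation}
for some $0<\theta\le1$. If $q_a$ is absent we set $\beta_a=0$. Note that $\sum_j\alpha_j=m$.

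\begin{theorem}
The empirical eigenvalue distribution of $h$ converges weakly, in probability, to a nonrandom probability measure $\mu$ of compact support, given by (\ref{dyson}) and (\ref{pot}) below.

(a) If $\beta_0=\beta_1=0$, then $\mu$ is rotation invariant and its support is the disc of radius $R=(\prod_j\alpha_j)^{1/2m}$. For $0\le r\le R$ the mass $x=\mu(|z|>r)$ is the solution in $[0,\min_j\alpha_j]$ of
\begin{equation}
\prod_{j\in\Z_m}(\alpha_j-x)=r^{2m}. \label{radial}
\end{equation}

(b) If all $\alpha_j=1$ and $\beta_0=\beta_1=0$, then $\mu$ is uniform on the unit disc. In every other case $\mu$ has a singular part. It gives mass at least $1-\min_j\alpha_j$ to the origin, and at least $|\beta_a|$ to the line $\zeta^{a/2}{\mathbb R}$.
\end{theorem}

The representatives listed in \cite{BL} are all balanced, apart from the hermitian ones with $q=1$. The theorem therefore proves the disc expected there.

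Special cases are known, among them the Ginibre ensembles \cite{Ginibre} and complex symmetric matrices \cite{AFS}. For line 1, (\ref{radial}) is the law of a product of rectangular matrices \cite{Burda,QZ}. Line 5 with $n=1$ was studied by diagrams in \cite{FR}. Convergence for polynomials in independent gaussian matrices was obtained recently in \cite{Han1,Collins}.

We use Girko's hermitization \cite{Girko}, and we treat the small singular values in the spirit of \cite{GKZ}. The main step is a bound on the smallest one which holds in all the classes at once. Logarithmic derivatives of the determinant are used for a similar purpose in \cite{Han2}. Below, $\tr=N^{-1}\Tr$. Since $\|X\|\le3$ with probability tending to one, the same is true of $\|h\|\le3|\Gamma|^{1/2}$.

\medskip
\underline{The smallest singular value.}

We claim that for each $z\ne0$, with probability tending to one,
\begin{equation}
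\|(z-h)^{-1}\|\le N^7. \label{lsv}
\end{equation}
Take an orthonormal basis of the real space $\CE$. Let $w$ be a basis vector and $x$ the corresponding coordinate of $h$. It is independent of the other coordinates and its density is at most $\sqrt N$. Since $\det(z-h)\neq0$ at $h=0$, for almost all values of the other coordinates this determinant is a nonzero polynomial in $x$. It has at most $N$ complex roots $x_l$, and
\[
|\Tr w(z-h)^{-1}|=\Big|\sum_l\frac1{x-x_l}\Big| .
\]
This exceeds $N^5$ only if $x$ is within $N^{-4}$ of a root, which has probability at most $2N^{-5/2}$. There are at most $2N^2$ basis vectors. By the Cauchy-Schwarz inequality, outside an event of probability $4N^{-1/2}$,
\begin{equation}
|\Tr w(z-h)^{-1}|\le 2N^6\,(\Tr ww^\dagger)^{1/2}\qquad\mbox{for all }w\in\CE_\C . \label{grad}
\end{equation}

This controls only a projection of the resolvent, but the symmetry recovers the rest. The spectrum is invariant under multiplication by $\zeta$, so $z^n-h^n$ is invertible and
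\begin{equation}
(z-h)^{-1}=\sum_{l=0}^{n-1}z^{n-1-l}h^l\,(z^n-h^n)^{-1}. \label{geom}
\end{equation}
Let $g=\omega\hat g$ be of type $P$ or $C$. Then $\hat g$ preserves traces, commutes with $\dagger$, and multiplies both $h$ and $w$ by $\omega^{-1}$. Taking $\omega=\zeta$, we see that only the term $l=n-1$ of (\ref{geom}) contributes to the trace in (\ref{grad}). That term is
\[
F=h^{n-1}(z^n-h^n)^{-1}.
\]
For each such $g$ we have $\hat g(F)=\omega F$, hence $g(F^\dagger)=F^\dagger$. So $F^\dagger\in\CE_\C$, and (\ref{grad}) with $w=F^\dagger$ gives $\|F\|\le2N^6$. Since $z^n(z^n-h^n)^{-1}=1+hF$, the bound (\ref{lsv}) follows from (\ref{geom}).

\medskip
\underline{The equation for the resolvent.}

For $\eta>0$ put
\[
\CH=\begin{pmatrix}0&h\\ h^\dagger&0\end{pmatrix},\qquad
\CZ=\begin{pmatrix}i\eta&z\\ \bar z&i\eta\end{pmatrix},\qquad \CR=(\CH-\CZ)^{-1}.
\]
Let $\CB$ be the finite dimensional $C^*$-algebra with basis the symbols $U_g$ of types $P,Q$, multiplied according to the relations. It acts in each realization, and faithfully in a balanced one. By (\ref{ratios}), $\tr$ converges on $\CB$ to a trace $\tau$, with error $O(N^{-\theta})$. For $\varphi=\tr$ or $\tau$, define a map with values in $M_2(\CB)$:
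\begin{eqnarray*}
\CS_\varphi(M)&=&\sum_{g\ {\rm of\ type}\ P}\begin{pmatrix}\bar\omega_g\varphi(M_{22}U_g)&0\\0&\omega_g\varphi(M_{11}U_g)\end{pmatrix}\otimes U_g^{-1}\\
&&+\sum_{g\ {\rm of\ type}\ Q}\begin{pmatrix}0&\omega_g\varphi(M_{21}U_g)\\ \bar\omega_g\varphi(M_{12}U_g)&0\end{pmatrix}\otimes U_g^{-1}.
\end{eqnarray*}
The law of $X$ is $G$-invariant, so $\E b(h,h)=\sum_g\E b(X,g(X))$ for any real bilinear map $b$. The nonzero averages are $\E XAX^\dagger=\E X^\dagger AX=\tr A$ and $\E XAX^*=\E X^\dagger AX^T=A^T/N$. The first kind arises for the types $P,Q$ and the second for $C,K$. Hence, for nonrandom $M$,
\begin{equation}
\E\CH M\CH=\CS_{\tr}(M)+O(\|M\|/N). \label{cov}
\end{equation}

For the subgroup of types $P,Q$ there is no remainder in (\ref{cov}). Applying this to $M\oplus0$, in the sum of our realization and a balanced one, shows that $\CS_{\tr}$ is a positive map into $M_2(\CB)$. Its limit $\CS_\tau$ is positive too.

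We use the following theorem \cite{HRS}. For a positive linear map $\CS_\tau$ and any $\CZ\in M_2(\CB)$ with ${\rm Im}\,\CZ>0$, the equation
\begin{equation}
-M^{-1}=\CZ+\CS_\tau(M) \label{dyson}
\end{equation}
has a unique solution $M(\CZ)$ with ${\rm Im}\,M>0$. It is the limit of the iteration of $M\to-(\CZ+\CS_\tau(M))^{-1}$, and $\|M\|\le\|({\rm Im}\,\CZ)^{-1}\|$. By Montel's theorem it is holomorphic in $\CZ$.

For our $\CZ$, put $v(z,\eta)={\rm Im}\,\tau(M_{11})>0$ and
\begin{equation}
u(z,\eta)=\log\eta-\int_\eta^\infty\Big(v(z,y)-\frac1y\Big)dy,\qquad
\mu=\frac1{2\pi}\Delta u(\cdot,0^+). \label{pot}
\end{equation}
The integral converges because $M=-\CZ^{-1}+O(\eta^{-3})$. The same formula, with $v$ replaced by ${\rm Im}\,\tr\CR_{11}$, gives
\[
u_N(z,\eta)=\tfrac12\,\tr\log\big(\eta^2+(h-z)(h-z)^\dagger\big).
\]

We compare $u_N$ with $u$ by the stability argument of \cite{HT}. All the error terms are uniform in $z$. Gaussian integration by parts and (\ref{cov}) give
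\[
1+\CZ\,\E\CR+\E[\CS_{\tr}(\CR)\CR]=O(N^{-1}\eta^{-2}).
\]
By the gaussian Poincar\'e inequality each $\tr(\CR_{ab}U_g)$ has variance $O(N^{-2}\eta^{-4})$. So we may replace $\CS_{\tr}(\CR)$ by $\Sigma=\CS_{\tr}(\E\CR)$ at a cost $O(N^{-1}\eta^{-3})$. Since ${\rm Im}\,\Sigma\ge0$, the element $M'=-(\CZ+\Sigma)^{-1}$ of $M_2(\CB)$ has positive imaginary part and norm at most $1/\eta$. We obtain
\begin{eqnarray*}
\E\CR-M'&=&O\big(N^{-1}(\eta^{-3}+\eta^{-4})\big),\\
D:=\Sigma-\CS_\tau(M')&=&O\big(N^{-\theta}(\eta^{-1}+\eta^{-4})\big).
\end{eqnarray*}

For $\eta\ge N^{-\theta/10}$ and large $N$ we have $\|D\|\le\eta/4$. Then $M'=M(\CZ+D)$ by uniqueness. Cauchy's estimate on the ball of radius $\eta/2$ around $\CZ$ gives $M'-M(\CZ)=O(\|D\|\eta^{-2})$. Also $(\tr-\tau)(M'_{11})=O(N^{-\theta}\eta^{-3})$, because $M'+\CZ^{-1}=O(\eta^{-3})$ and the two traces agree on scalars. Altogether
\[
\E\tr\CR_{11}-\tau(M_{11})=O\big(N^{-\theta}(\eta^{-3}+\eta^{-6})\big).
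\]
We integrate this in $\eta$ and apply the Poincar\'e inequality to $u_N$. For $\eta\ge N^{-\theta/10}$ the result is
\begin{equation}
\E u_N(z,\eta)-u(z,\eta)=O(N^{-\theta/2}),\qquad {\rm Var}\,u_N(z,\eta)=O(N^{-2}\eta^{-2}). \label{rate}
\end{equation}

\medskip
\underline{The limit $\eta\to0$.}

The integral of $\log|z-\lambda|$ over any disc is at least $-\pi/2$. The same bound holds for $u_N(z,\eta)\ge u_N(z,0)$, and by (\ref{rate}) it holds for $u(z,\eta)$. By monotone convergence, $u(z,0^+)$ is finite for almost every $z$.

Fix such a $z\neq0$, and let $\eta_1=N^{-\theta/10}$ and $\eta_2=N^{-\theta/20}$. By (\ref{rate}), both $u_N(z,\eta_1)$ and $u_N(z,\eta_2)$ tend to $u(z,0^+)$ in probability. There is a constant $L=L(\theta)$ such that, for large $N$ and all $\sigma\ge N^{-7}$,
\[
\log\frac{\sigma^2+\eta_1^2}{\sigma^2}\le L\,\log\frac{\sigma^2+\eta_2^2}{\sigma^2+\eta_1^2}.
\]
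For $\sigma\ge\eta_1$ this holds with $L=1$ as soon as $\eta_2^2\ge3\eta_1^2$. For $\sigma\le\eta_1$ the left side is at most $\log(1+N^{14})$, while the logarithm on the right is at least $\log(N^{\theta/10}/2)$. We sum over the singular values of $h-z$. On the event (\ref{lsv}),
\[
0\le u_N(z,\eta_1)-u_N(z,0)\le L\,[\,u_N(z,\eta_2)-u_N(z,\eta_1)\,].
\]
The right side tends to zero. So $u_N(z,0)=N^{-1}\log|\det(h-z)|$ tends to $u(z,0^+)$ in probability, for almost every $z$.

When $\|h\|\le3|\Gamma|^{1/2}$, the functions $u_N(\cdot,0)$ are uniformly bounded in $L^2$ of any disc. The convergence therefore holds in $L^1_{\rm loc}$, in probability. Taking the laplacian shows that the eigenvalue distribution converges to $\mu$. No mass is lost, since the eigenvalues stay in a fixed disc.

\medskip
\underline{The shape of the limit.}

Suppose that $\beta_0=\beta_1=0$. Then $\tau$ vanishes on all the elements of type $Q$. The second sum in $\CS_\tau(M)$ is thus zero whenever the entries of $M$ are polynomials in $p$. By uniqueness, the solution of (\ref{dyson}) is that of line 1 with $n=m$ and the same $d_j$. It suffices to compute $\mu$ in that case.

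There the law of $h$ is invariant under $h\to e^{i\phi}h$, and its blocks are independent gaussian matrices with entries of variance $m/N$. The nonzero eigenvalues of $h$ are the $m$-th roots of those of the cyclic product of the blocks. Let $d=\min_jd_j$. For entries of variance one, this product has $d$ nonzero eigenvalues. Their squared moduli are distributed, as a set, like $\prod_j\gamma_{j,l}$, $l=1,\dots,d$, where the $\gamma_{j,l}$ are independent gamma variables of shape $l+d_j-d$ \cite{ARRS,QZ}.

By the law of large numbers, the index $l$ contributes $m$ eigenvalues of $h$ with
\[
|z|^{2m}=\prod_j(\alpha_j-x)+o(1),\qquad x=m(d-l)/N .
\]
The remaining $N-md$ eigenvalues vanish. This proves (a). For $\alpha_j=1$, (\ref{radial}) reads $x=1-r^2$, which is the circular law.

In any class $h$ has at most $md$ nonzero eigenvalues, which gives the atom in (b). If $\beta_a\neq0$, then $q_a^2=1$, and $h'=\zeta^{-a/2}h$ is self-adjoint for the hermitian form defined by $q_a$. We use Pontryagin's classical count. The spectral subspace of $h'$ for the open upper half plane is isotropic, so its dimension is at most $(N-|\Tr q_a|)/2$. The same holds for the lower half plane. So $h'$ has at least $|\Tr q_a|$ real eigenvalues. This bound passes to the limit because a line is closed, and the proof of Theorem 4 is complete. \hfill$\Box$

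\medskip
The antiunitary symmetries, which account for most of the table, enter (\ref{cov}) only at order $1/N$. Given the algebra $\CB$ and its trace, they leave no mark on the limiting density. For nonzero signatures we have characterized $\mu$ by the finite system (\ref{dyson}), but we have not solved it in closed form. Nor have we studied the local statistics of the classes with $n\ge3$, at the origin or near the mirror lines.

\end{document}
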